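# Horizon Area and the Counting of Black Hole Constituents in String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

The entropy of a supersymmetric black hole counts its constituents, which suggests that a horizon carrying those constituents never has less area than the count requires. We settle this question near the attractor point, with full back-reaction and no symmetry assumption. For the four-charge black hole, and throughout $N=8$ and symmetric $N=2$ supergravity, we prove the bound together with a sharp estimate of the excess entropy. In every other $N=2$ theory, including the quintic compactification, the bound is false.

## 1. Introduction

The Bekenstein–Hawking law [1] assigns the entropy $A/4$ to a horizon of area $A$ (we set $G=1$). For the extremal black hole made of four species of constituents it gives $2\pi\sqrt{N_1N_2N_3N_4}$, in agreement with the counting of string states [2].

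Khuri [3] argued that the agreement persists when further constituents are captured, the new states appearing as degrees of freedom of the horizon. He treated the infalling quanta as slow probes and estimated the entropy gain up to a numerical factor. He described the argument as heuristic, and left open the back-reaction and the non-extremal and rotating cases.

Once back-reaction is included, the horizon is distorted and the moduli vary over it. Gibbons [4] argued that its area is nevertheless at least the attractor value $A_*$ for its charges, in any theory of scalars and abelian vectors. The Schwarz inequality used there can fail when the flux is correlated with the moduli. The bound is a theorem in Einstein–Maxwell theory [5]. With one dilaton, Yazadjiev [6] proved an axisymmetric version. Fajman and Simon [7] removed the symmetry, obtaining the sharp constant when the electric and magnetic fluxes are proportional.

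In this paper we give two calculations, which together decide the question near a supersymmetric attractor. By a *horizon* we mean a closed, connected, oriented, marginally outer trapped surface in a spacelike slice, whose stability operator has principal eigenvalue $\lambda\ge0$ [8]. Any additional matter, such as the infalling constituents, is required only to obey the dominant energy condition. Let $\Gamma$ be a BPS charge with regular attractor point $\phi_*$, and let $C$ be the Yukawa tensor of the vector multiplet moduli space.

The first result concerns $N=2$ theories with $\nabla C\ne0$ at $\phi_*$. *There are arbitrarily small tangent vectors $v$, and horizons of charge $\Gamma$ with moduli within $O(|v|)$ of $\phi_*$, such that*

$$A=A_*\Big(1-\tfrac16|\nabla C(v,v,v,v)|+O(|v|^6)\Big)<A_* .\tag{1.1}$$

The second concerns the symmetric $N=2$ theories, for which $\nabla C\equiv0$, and $N=8$ supergravity. *There is an $\epsilon>0$, depending only on the theory, such that every horizon of BPS charge $\Gamma$ whose moduli lie within distance $\epsilon$ of $\phi_*$ obeys*

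$$A-A_*\ \ge\ \frac{\lambda A^2}{4\pi}.\tag{1.2}$$

Nothing is assumed about the shape of the horizon, its rotation or the distribution of its flux. Equality holds for the Reissner–Nordström solutions with $\phi=\phi_*$. Thus the BPS attractors of an $N=2$ theory all minimize area locally if and only if its moduli space is locally symmetric.

## 2. Distorted Horizons in a General Compactification

Let $D$ be the vector of normal electric and magnetic flux densities on the horizon, so that $\Gamma=\frac1{4\pi}\int D\,dA$. The black hole potential [9] defines a norm $|D|^2_\phi=|Z|^2+|\nabla Z|^2$ on charges, where $Z$ is the central charge, and $A_*=4\pi|\Gamma|^2_{\phi_*}$. Stability and the energy condition imply [8]

$$\int\Big[|\nabla f|^2+\big(K-|\nabla\phi|^2-|D|_\phi^2-\lambda\big)f^2\Big]dA\ \ge\ 0\tag{2.1}$$

for all $f$. Here $K$ is the Gauss curvature, and $|\nabla\phi|^2$ is computed with the Kähler metric of the moduli space. Taking $f=1$ shows that the horizon is a sphere. We write its metric as $e^\omega$ times the unit round metric. We denote round averages by $\mathrm{av}$, and the projection on spherical harmonics of degree $\ell$ by $P_\ell$. We rescale so that $A_*=4\pi$.

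For a constant covector $c$ on the charge space, let $V(c,\phi)$ be its squared dual norm. With $F=f^2>0$ we have $F|D|^2_\phi\ge2c(D)-V/F$. Inserting this in (2.1) gives, for all $F$ and $c$,

$$\frac A{4\pi}\ \ge\ \mathcal E\equiv2c(\Gamma)+\mathrm{av}\Big[e^\omega\Big(1+\lambda F-\frac VF\Big)+\frac{\omega\Delta F}2-F-\frac{|\nabla F|^2}{4F}+F|\nabla\phi|^2\Big],\tag{2.2}$$

where the derivatives are now round. At $\lambda=0$ this is a form of the entropy function of Sen and collaborators [10].

Conversely, suppose that $\mathcal E$ is stationary in $F$ and $c$, and define $D$ as the metric dual of $c/F$. The $c$ equation says that the total charge is $\Gamma$. The $F$ equation says that $f$ is a positive zero mode of the form (2.1). Such data therefore satisfy (2.1), and have area exactly $4\pi\mathcal E$.

To expand $\mathcal E$ we use the standard identities of special geometry [9,13]. The symplectic form identifies $c$ with a charge vector. Let $(Z,Y)\in\mathbb C\oplus\mathbb C^n$ be its central charge and its conjugated matter charges, so that $V=|Z|^2+|Y|^2$. Along a geodesic with velocity $\xi$, in a parallel frame,

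$$Z'=\langle\xi,Y\rangle,\qquad Y'=\xi\bar Z+\xi\circ Y.\tag{2.3}$$

Here $\langle\xi,Y\rangle=\sum\xi^i\bar Y^i$, and $\langle\eta,\xi\circ Y\rangle=C(\xi,Y,\eta)$, with a conventional phase absorbed in $C$. Both $C$ and $\nabla C$ are totally symmetric, and $\bar\nabla C=0$. Put $\beta(\xi,\eta)=\mathrm{Im}\langle\xi,\eta\rangle$, and let $|\xi\wedge\eta|$ be the area of the real parallelogram. The sectional curvature is $-R/|\xi\wedge\eta|^2$, where

$$R(\xi,\eta)=|\xi\wedge\eta|^2+3\beta^2-|\xi\circ\eta|^2+\mathrm{Re}\langle\xi\circ\xi,\eta\circ\eta\rangle .\tag{2.4}$$

Use normal coordinates $\phi=\exp_{\phi_*}\xi$. Choose the frame so that the covector dual to $\Gamma$ at $\phi_*$ is $(1,0)$, and write $c=(1+a,b)$. Then $c(\Gamma)=1+\mathrm{Re}\,a$. Counting $\xi$ as first order and $a,b$ as second order, integration of (2.3) gives, through fourth order,

$$\begin{aligned}V={}&|1+a|^2+|b|^2+4\,\mathrm{Re}\langle\xi,b\rangle+2|\xi|^2(1+2\,\mathrm{Re}\,a)+4\,\mathrm{Re}\,C(\xi,\xi,b)\\&+\tfrac43\mathrm{Re}\,C(\xi^3)+\tfrac23\big(|\xi|^4+|\xi\circ\xi|^2\big)+\tfrac56\mathrm{Re}\,\nabla C(\xi^4).\end{aligned}\tag{2.5}$$

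To see this, write (2.3) as $(Z,Y)'=X(Z,Y)$, where $X$ is real-linear and symmetric. For constant $C$, the potential is the quadratic form of $e^{2X}$, which gives every term but the last. The variation of $C$ adds $\frac13\overline{\nabla C(\xi^3,\cdot)}$ to $Y$ and $\frac1{12}\nabla C(\xi^4)$ to $Z$, and these contribute $\frac23+\frac16=\frac56$. To the same order,

$$|\nabla\phi|^2=|\nabla\xi|^2+\tfrac13\sum_\alpha R(\xi,\nabla_\alpha\xi).$$

At $\lambda=0$ the attractor $\omega=\xi=a=b=0$, $F=1$ is a stationary point with $\mathcal E=1$. Put $F=e^{2h}$ and $L=\ell(\ell+1)$. The quadratic part of $\mathcal E$ in degree $\ell\ge1$ is

$$(2-L)\,\omega h-(4+L)h^2+(L-2)|\xi|^2 .\tag{2.6}$$

In degree zero it is

$$2\omega h-4h^2-2(\omega-2h)\mathrm{Re}\,a-|a|^2-|b|^2-4\,\mathrm{Re}\langle\xi,b\rangle-2|\xi|^2 .\tag{2.7}$$

The only null directions are $P_1\omega$, which comes from Möbius transformations, and the dipole of the moduli,

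$$u=P_1\xi=u_1x_1+u_2x_2+u_3x_3 .$$

We fix $P_1\omega=0$, prescribe $u$, and require stationarity in all other directions. By (2.6) and (2.7), the linearized system is an isomorphism between the corresponding Hölder spaces. The implicit function theorem gives a unique small solution $(\omega^\circ,\xi^\circ,F^\circ,c^\circ)$ for small $(u,\lambda)$. It is smooth on the sphere and in the parameters. Call the stationary value $\Phi(u,\lambda)$. By uniqueness, $\Phi$ is $O(3)$ invariant, and in particular even in $u$. By the remark following (2.2), each solution supplies horizon data of area $4\pi\Phi$.

We now compute $\Phi(u,0)$. Write $\xi=u+y$, and put $s=|u|^2$ and $m=u\circ u$. A subscript $0$ or $2$ on any quantity other than $u$ will denote its harmonic component of that degree. Then $|\nabla u|^2=2s_0-s_2$, so the second-order part of $\mathcal E$ vanishes. The third-order part is odd and averages to zero. The leading corrections $\omega,h,y,a,b$ are quadratic in $u$ and have degree $0$ or $2$. Since $\mathrm{Im}\,a$ enters only through $-|a|^2$, it vanishes. At fourth order the corrections separate into four groups:

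| Variables | Terms in $\mathcal E$ | Stationary value |
|---|---|---|
| $\omega_0,h_0,a$ | $2\omega h-4h^2-2(\omega-2h)(a+s_0)+4(h-a)s_0-a^2$ | $4s_0^2$ |
| $\omega_2,h_2$ | $\mathrm{av}[-4\omega h-10h^2+2(h-\omega)s_2]$ | $-\frac72\mathrm{av}\,s_2^2$ |
| $y_0,b$ | $-\lVert b\rVert^2-4\mathrm{Re}\langle y,b\rangle-2\lVert y\rVert^2-4\mathrm{Re}\langle y+b,m_0\rangle$ | $2\lVert m_0\rVert^2$ |
| $y_2$ | $\mathrm{av}[4\lVert y\rVert^2-4\mathrm{Re}\langle y,m_2\rangle]$ | $-\mathrm{av}\lVert m_2\rVert^2$ |

The first group is stationary at

$$\omega_0=a=0,\qquad h_0=s_0 .\tag{2.8}$$

The terms that contain only $u$ are

$$\tfrac19\sum_{I,J}R(u_I,u_J)-\mathrm{av}\Big[\tfrac23\big(s^2+|m|^2\big)+\tfrac56\mathrm{Re}\,\nabla C(u^4)\Big].$$

For a symmetric quadratic form $q=\sum q_{IJ}x_Ix_J$ one has $q_0=\frac13\mathrm{tr}\,q$ and $\mathrm{av}|q_2|^2=\frac2{15}\big(\sum|q_{IJ}|^2-\frac13|\mathrm{tr}\,q|^2\big)$. The terms in $s$ and in $m$ therefore add up to

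$$\begin{aligned}\tfrac{10}3s_0^2-\tfrac{25}6\mathrm{av}\,s_2^2&=\tfrac59\sum_{I,J}|u_I\wedge u_J|^2,\\ \tfrac43|m_0|^2-\tfrac53\mathrm{av}|m_2|^2&=\tfrac29\sum_{I,J}\big[R-|u_I\wedge u_J|^2-3\beta^2\big],\end{aligned}$$

where the second line uses (2.4). Altogether,

$$\Phi(u,0)=1+\tfrac13\sum_{I,J}\Big[|u_I\wedge u_J|^2+R(u_I,u_J)-2\beta(u_I,u_J)^2\Big]-\tfrac56\,\mathrm{av}\,\mathrm{Re}\,\nabla C(u^4)+O(|u|^6).\tag{2.9}$$

For an axial dipole $u=vx_3$ the bracket vanishes, whatever the value of $C$. Since $\mathrm{av}\,x_3^4=\frac15$, the quartic term is $-\frac16\mathrm{Re}\,\nabla C(v^4)$. If $\nabla C\ne0$, total symmetry gives a $v$ with $\nabla C(v^4)\ne0$, and a phase rotation of $v$ makes this number positive. This gives (1.1).

It remains to realize these data as horizons. We adapt the collar construction of Mantoulidis and Schoen [11]. As $\tau$ runs from $0$ to $1$, decrease the amplitude smoothly from $v$ to zero, with zero derivative at $\tau=0$ and zero amplitude near $\tau=1$. Multiply each metric by $1+\delta(1+\tau^2)$, with $\delta>0$ small, keeping the flux two-form fixed. The resulting metrics $g_\tau$ satisfy

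$$K-\Delta f/f-|\nabla\phi|^2-|D|^2_\phi>0,\tag{2.10}$$

and their areas obey $A'(0)=0$, $A''(0)>0$, and $A'>0$ for $\tau>0$. Pull them back by diffeomorphisms so that all the area forms are proportional.

Now take the metric $\Lambda^2f_\tau^2d\tau^2+g_\tau$, with vanishing extrinsic curvature and scalar momenta. Its scalar curvature is $2(K-\Delta f/f)+O(\Lambda^{-2})$. The total flux does not depend on $\tau$, so the flux extends to a closed two-form whose new components are $O(\Lambda^{-1})$. By (2.10), for large $\Lambda$ the constraints are solved by neutral matter obeying the strict dominant energy condition. The boundary $\tau=0$ is minimal and strictly stable, and all other leaves have positive mean curvature.

Near $\tau=1$ the data are spherical, with $\phi=\phi_*$. There the energy condition says that the mass function $\frac r2(1-r'^2)+\frac1{2r}$ increases with the area radius $r$, where the prime denotes a derivative in proper distance. Continuing this function monotonically to a nearby constant attaches a Reissner–Nordström exterior. The boundary is thus the outermost horizon of asymptotically flat data. Its area tends to (1.1), and the total mass tends to the BPS mass, as $\delta\to0$ and $\Lambda\to\infty$. The same construction realizes the area in (1.1) to any desired order in $v$.

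As an example, take the quintic at large Kähler modulus $J$. Up to instantons, the Kähler potential is $-\log[J^3(1+w)]$ plus a constant, with $w=15\zeta(3)/(2\pi^3J^3)$ [12]. Its curvature and (2.4) give

$$|C|^2=\frac43\,\frac{(1+w)^4}{(1-2w)^3},\qquad|\nabla C|\simeq20w .$$

The fractional area deficit is therefore $25\zeta(3)|v|^4/(\pi^3J^3)$ at leading order. It does not decrease when the charges are scaled up. In any non-symmetric theory, analyticity makes $\nabla C$ nonzero on an open dense set, and the attractors of integral charges are dense. Charge quantization therefore does not remove the effect.

## 3. Four-Charge Black Holes and the Capture of Constituents

We turn to the theories with $\nabla C\equiv0$, which include the STU model of the four-charge black hole. Two classical facts will be needed. The moduli spaces of these theories are Hermitian symmetric spaces of noncompact type [13]. The associated c-map spaces, with metric

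$$dU^2+|d\phi|^2+e^{-2U}|d\zeta|^2_\phi+e^{-4U}\big(d\sigma+\varpi(\zeta,d\zeta)\big)^2\tag{3.1}$$

and $\varpi$ the suitably normalized symplectic form, are also symmetric of noncompact type [13,14]. They are therefore complete, simply connected and of nonpositive curvature.

We first show that $\Phi(u,\lambda)\ge\Phi(0,\lambda)$ for small $u$ and small $\lambda\geq 0$. We then show that $\Phi$ bounds the area of an arbitrary horizon.

The bracket in (2.9) is controlled by

$$R(\xi,\eta)\ \ge\ \tfrac43\beta(\xi,\eta)^2.\tag{3.2}$$

For $C=0$ this follows from (2.4). Otherwise, write $R=\mathcal R(\xi\wedge\eta,\xi\wedge\eta)$. On a Hermitian symmetric space of noncompact type, the form $\mathcal R$ on bivectors is nonnegative and the complex structure lies in the holonomy algebra. Hence there is a bivector $\Omega$ with $\mathcal R(\Omega,\cdot)=\beta$.

The curvature along $\Omega$ rotates tangent vectors at unit rate. It rotates $Z$ at the rate $2\beta(\Omega)$, because $[X_\xi,X_\eta](1,0)=(2i\beta,0)$. Since $C$ is parallel, this rotation preserves (2.3), which for $C\neq0$ requires the rate $\frac32$. Thus $\mathcal R(\Omega,\Omega)=\beta(\Omega)=\frac34$, and the Schwarz inequality gives (3.2). As $\beta^2\le|\xi\wedge\eta|^2$, each bracket in (2.9) is at least $\frac13|u_I\wedge u_J|^2$.

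This leaves the axial dipoles, on which the quartic term vanishes. For these we use the known reduction of axisymmetric area inequalities to a geodesic problem [6,15]. Consider axisymmetric data satisfying (2.1), scaled for the moment to $A=4\pi$. Their metric is $e^{-2U}dx^2+e^{2U}d\varphi^2$ with $|x|\le1$. Put

$$f^2=(1-x^2)e^{-2U},\qquad\zeta=\int_{-1}^xD\,dx,\qquad x=\tanh t .$$

Regularity gives $f=1$ at the poles, and $K=-\frac12\partial_x^2e^{2U}$. One integration by parts turns (2.1) into

$$\int_{-\infty}^\infty\big(\dot U^2+|\dot\phi|^2+e^{-2U}|\dot\zeta|_\phi^2-1\big)\,dt\ \le\ 0 .$$

Choose $\sigma(t)$ so that the last term of (3.1) vanishes. The length $L_T$ of the resulting path over $|t|\le T$ then obeys $L_T\le2T+o(1)$.

At its ends, $U=\log2-T+o(1)$. The values of $\zeta$ and $\sigma$ there can be replaced by their polar limits at a cost $o(1)$ in length. From each end, move the moduli to $\phi_*$ while lowering $U$ by a large amount $p$. This costs $\sqrt{p^2+d^2}$, where the distance $d$ in moduli space is bounded.

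The new endpoints lie in the Einstein–Maxwell truncation, where $\phi=\phi_*$ and $\zeta$ has no matter charges. This is a complete totally geodesic subspace, so by nonpositive curvature its distances agree with those of (3.1). Forgetting $\sigma$ maps it to hyperbolic three-space without increasing lengths. The endpoints differ by $2\Gamma$ in $\zeta$, and so

$$2\log|\Gamma|_{\phi_*}+2T+2p\ \le\ L_T+2\sqrt{p^2+d^2}+o(1).$$

Letting $p\to\infty$ and then $T\to\infty$ gives $A\ge A_*$. The solutions of Section 2 with an axial dipole are axisymmetric by uniqueness, so $\Phi(vx_1,0)\ge1$.

For general $u$, use $O(3)$ to make the $u_I$ orthogonal in the real sense, with $u_1$ the longest. The remainder in (2.9) is even in $(u_2,u_3)$, and its second derivatives are $O(|u|^4)$. Hence

$$\Phi(u,0)\ \ge\ \Phi(u_1x_1,0)+\big(\tfrac29-O(|u|^2)\big)|u_1|^2\big(|u_2|^2+|u_3|^2\big)\ \ge\ 1 .$$

Stationarity gives $\partial_\lambda\Phi=\mathrm{av}[e^{\omega^\circ}F^\circ]$. By (2.8),

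$$\partial_\lambda\Phi(u,\lambda)-\partial_\lambda\Phi(0,\lambda)=2s_0+O(|u|^4+\lambda|u|^2)\ \ge\ 0 .$$

Integrating in $\lambda$, we obtain

$$\Phi(u,\lambda)\ \ge\ \Phi(0,\lambda)\equiv\alpha,\qquad\alpha-1=\lambda\alpha^2.\tag{3.3}$$

The last relation holds because the solution at $u=0$ is the round sphere of area $4\pi\alpha$ with $\phi=\phi_*$.

We can now prove (1.2). Duality and rescaling allow us to fix the direction of $\Gamma$ and the point $\phi_*$ [17]. If the claim were false, there would be a sequence of horizons violating (1.2) whose moduli lie within $\epsilon\to0$ of $\phi_*$. We first show that they become round. Scale them to $A=4\pi$ and put $q=|\Gamma|_{\phi_*}$, so that the violation reads $q^2+\lambda>1$.

Let $e^\psi$ be the ground state of $-\Delta+K-|\nabla\phi|^2-|D|_\phi^2$ on the horizon, with eigenvalue $\lambda'\ge\lambda$. Then

$$K-\Delta\psi=|\nabla\psi|^2+|\nabla\phi|^2+|D|^2_\phi+\lambda' .$$

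The left side has mean one. The mean of $|D|^2_\phi$ is at least $1-O(\epsilon)$ times the sum of $q^2$ and the mean of $|D-\Gamma|^2_{\phi_*}$. It follows that $\nabla\psi$, $\nabla\phi$ and $D-\Gamma$ tend to zero in $L^2$, and that $\lambda'-\lambda\to0$ and $q^2+\lambda\to1$. In conformal gauge, with $\mathrm{av}\,\psi=0$ and $W=\omega+2\psi$,

$$1-\tfrac12\Delta W=e^\omega+o(1)\quad\text{in }L^1,\tag{3.4}$$

and the left side is nonnegative. The Moser–Trudinger inequality gives $e^{-2\psi}\to1$ in every $L^p$ with $p<\infty$.

We apply the concentration argument of [16]. Choose a stereographic coordinate in which the largest horizon area contained in a disc of unit radius is $\pi/2$, attained by the disc about the origin. The Green function for (3.4) has the singularity $-\frac1\pi\log|x-x'|$. Jensen's inequality therefore bounds $e^{W-\mathrm{av}W}$ in $L^p$, for every $p<4$, on compact subsets of the plane. The area of the central disc then bounds $\mathrm{av}\,W$.

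Along a subsequence, $e^\omega$ converges locally in $L^2$ to a metric of curvature one and finite area on the plane. By the theorem of Chen and Li [16], every such metric is a round sphere minus a point. It has area $4\pi$, so no area concentrates at infinity, and the same estimate holds there as well. After a fixed Möbius transformation,

$$\omega\to0,\qquad e^\omega\to1\qquad\text{in }L^2(S^2).\tag{3.5}$$

Under small Möbius boosts, $P_1\omega$ converges uniformly to a local diffeomorphism of the boost parameter. By Brouwer's theorem, a boost tending to the identity sets $P_1\omega=0$.

Suppose first that $\lambda$ stays bounded away from zero along a subsequence. Take means with respect to the horizon area, and let $\xi_0$ be the mean of $\xi$. With $f=1$ and $c=q(1,-2\xi_0)$, (2.1) and (2.5) give

$$1-\lambda\ \ge\ \mathrm{mean}|\nabla\phi|^2+q^2\Big(1+2|\xi_0|^2-2\,\mathrm{mean}|\xi-\xi_0|^2-o(1)\,\mathrm{mean}|\xi|^2\Big).$$

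By (3.5), the first nonzero Laplace eigenvalue of the horizon tends to $2$. Since $q^2$ stays bounded away from one, the right side is eventually at least $q^2$. This is a contradiction.

In the remaining case $\lambda\to0$ and $q\to1$, and we return to the normalization $A_*=4\pi$. Put $u=P_1\xi$, and compare the horizon with the solution of Section 2 at $(u,\lambda)$:

$$\chi=\xi-\xi^\circ,\qquad\eta=\omega-\omega^\circ,\qquad\rho=e^\eta-1,\qquad\mathcal I=\mathrm{av}[\eta\rho]\ge0 .$$

Then $P_1\chi=P_1\eta=0$. Moreover, $\chi\to0$ uniformly, while $\eta$ and $\rho$ tend to zero in $L^2$. Let $\mathcal G$ invert $-\Delta$ on functions of mean zero and annihilate constants. In (2.2) we choose

$$F=F^\circ+\theta k,\qquad k=\rho_0-\mathcal G\rho,\qquad c=c^\circ+(0,-2\chi_0),$$

where $\theta>0$ is a small constant.

To estimate $k$, split $\rho=\rho'+\rho''$ according to whether $\rho\le1$ or $\rho>1$. Elementary inequalities give

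$$0\le\rho-\eta\le\eta\rho,\qquad\|\rho'\|_2^2\le2\mathcal I,\qquad\|\rho''\|_1\le2\mathcal I .$$

Hence $\|\rho''\|^2_{4/3}\le\|\rho''\|_1\|\rho''\|_2=o(\mathcal I)$ and $P_1\rho'=O(\mathcal I)$. The operator $\mathcal G$ maps $L^{4/3}$ boundedly into $H^1\cap C^0$, and is at most $\frac16$ in degrees $\ell\ge2$. Therefore

$$\|k\|_\infty^2+\|k\|^2_{H^1}+\|\rho\|_{4/3}^2=O(\mathcal I),\qquad\mathrm{av}[\rho\,\mathcal G\rho]\le\big(\tfrac13+o(1)\big)\mathcal I .\tag{3.6}$$

We evaluate $\mathcal E$ in two steps. First change $\xi,F,c$ at fixed $\omega^\circ$. The linear terms vanish by stationarity. The integrand is quadratic in the gradients, and the undifferentiated variations are uniformly small. So (2.6) and (2.7) give the change as

$$\mathrm{av}\big[|\nabla\chi|^2-2|\chi-\chi_0|^2\big]+2|\chi_0|^2-\theta^2\mathrm{av}\big[k^2+\tfrac14|\nabla k|^2\big]+o\big(\|\chi\|_{H^1}^2+\mathcal I\big).\tag{3.7}$$

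Since $P_1\chi=0$, the terms in $\chi$ are at least $\frac47\|\chi\|_{H^1}^2$.

Next change $\omega^\circ$ to $\omega$, and put $B=1+\lambda F-V/F$. Stationarity in $\omega$ makes the change exactly

$$\mathrm{av}\Big[e^{\omega^\circ}\big((\rho-\eta)B^\circ+\rho(B-B^\circ)\big)+\tfrac\theta2\,\eta\Delta k\Big].$$

Uniformly on the sphere, $B^\circ=o(1)$ and $B-B^\circ=\theta k+o(1)(|k|+|\chi|+|\chi_0|)$. Also $\Delta k=\rho-\rho_0$ and $\eta_0\rho_0=\rho_0^2+o(\mathcal I)$. By Hölder's inequality, the embedding $H^1\subset L^4$ and (3.6), the change is

$$\theta\Big(\tfrac12\mathcal I+\tfrac12\rho_0^2-\mathrm{av}[\rho\,\mathcal G\rho]\Big)+o\big(\|\chi\|^2_{H^1}+\mathcal I\big)\ \ge\ \tfrac\theta6\,\mathcal I-o\big(\|\chi\|^2_{H^1}+\mathcal I\big).\tag{3.8}$$

For small fixed $\theta$, the sum of (3.7) and (3.8) is eventually nonnegative. Together with (3.3), this gives

$$A/4\pi\ \ge\ \Phi(u,\lambda)\ \ge\ \alpha .$$

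Both ends are close to one, where the function $z-1-\lambda z^2$ is increasing. It vanishes at $z=\alpha$, so (1.2) holds, contrary to assumption. This completes the proof for $N=2$.

The proof extends to $N=8$. At a BPS attractor the 70 scalars split into 30 massive and 40 flat directions [17]. The former are fixed by the involution $\mathrm{diag}(-1,-1,1,\dots,1)\in SU(8)$, which preserves $\Gamma$ and truncates the theory to the symmetric $N=2$ model $SO^*(12)/U(6)$. We construct $\Phi$ in that model. By the involution, the solutions are also stationary in the remaining directions.

The stabilizer $E_{6(2)}$ of $\Gamma$ translates the 40 flat scalars. By Brouwer's theorem, an element within $O(\epsilon)$ of the identity makes their mean vanish, for the measure used in either case above. At quadratic order these scalars contribute only their gradient energy. By the Poincaré inequality, this energy absorbs their share of the error terms, and the argument is otherwise unchanged.

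Finally, suppose that a four-charge black hole has captured $n_i$ constituents of species $i$. As long as the horizon moduli are within $\epsilon$ of the attractor for the enclosed charges, (1.2) says that

$$\frac A4\ \ge\ 2\pi\sqrt{\prod_{i=1}^4(N_i+n_i)}+\frac{\lambda A^2}{16\pi}.\tag{3.9}$$

The last term contains the kinetic contribution considered in [3], with its coefficient. On a static spherical horizon with moduli $\phi_h$ one has $\lambda A^2/4\pi=A-4\pi|\Gamma|^2_{\phi_h}$. For the near-extremal solution with $\bar n_i$ constituent–anticonstituent pairs, the entropy formula of [2] gives $A/A_*-1$ of order $\sqrt{\bar n/N}$. The displacement $\phi_h-\phi_*$ is of the same order, so the potential exceeds its minimum only at relative order $\bar n/N$. Thus (3.9) is saturated at leading order, and

$$\frac{\lambda A^2}{16\pi}\simeq2\pi\sum_i\sqrt{\bar n_i\prod_{j\ne i}N_j}.$$

The term $i=1$ is the entropy gain that [3] estimated by counting partitions.

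## 4. Discussion

For the four-charge black hole, the horizon always has enough area for the constituents it encloses, provided its moduli remain near the attractor. This holds with back-reaction, away from extremality and without symmetry. It does not follow from supersymmetry alone. The dipole of the moduli costs no area at quadratic order, and at quartic order $\nabla C$ allows the area to drop. The irreducible entropy proposed in [4] is therefore not a lower bound in a general Calabi–Yau compactification, even with the moduli arbitrarily close to the attractor. There is no conflict with the second law, since the horizons of Section 2 are instantaneous configurations whose area may grow.

These results are classical, and we have not constructed the horizon states themselves. The constant $\epsilon$ comes from a compactness argument and is not explicit. We have also not shown that a given capture process keeps the moduli in this range. It remains open whether (1.2) holds in the symmetric theories with no restriction on the moduli. It would also be interesting to find the least area allowed in a non-symmetric theory, and to learn what that area counts.
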